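\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\alt}{\mathsf{alt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the freeness of marginals]{A short proof of the asymptotic freeness of the marginals of multipartite random quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

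\begin{abstract}
Dartois, Lionni and Nechita proved that the balanced marginals of a Gaussian tensor, with their legs taken in every possible order, converge to free Mar{\v{c}}enko-Pastur elements. We give an elementary proof of this theorem, with an explicit error bound. Each term of the Wick expansion is written as a probability, which is estimated by looking at the first pair to be completed. The tensor structure is used only once, through the fact that two independent uniform indices in $\{1,\ldots,N\}$ agree with probability $1/N$. The same argument gives the free cumulants of the unbalanced four-partite regime.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Wishart matrix is the Gram matrix of a rectangular Gaussian array \cite{Wis28}, and its spectrum in large dimension follows the Mar{\v{c}}enko-Pastur law \cite{MP67}. Once divided by its trace, it is also the state of one part of a bipartite quantum system whose global pure state has been drawn uniformly at random \cite{ZS01,Nec07}. A system with more parts can be cut in two in many ways. A single Gaussian tensor then produces many Wishart matrices, its \emph{marginals}, which are all built from the same entries.

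Dartois, Lionni and Nechita \cite{DLN20} discovered that, in spite of this dependence, the balanced marginals are asymptotically free. Their proof follows every leg of the tensor through every Wick diagram, which raises the following question.

\medskip

\emph{How much of the tensor structure is needed to see that the marginals are free?}

\medskip

We show that one property suffices: two different marginals come from two arrangements of the entries in a matrix, and few entries lie in the same row in both. Here are informal versions of the two results that we reprove. The first is the main theorem \cite[Theorem 4.13]{DLN20}, and the second is \cite[Theorem 3.16]{DLN20}. The precise statements are Theorems~\ref{thm:main} and~\ref{thm:unbalanced}.

\begin{theorem*}
Consider a uniformly random pure state on $(\bC^N)^{\otimes 2r}$. Take its marginals on all sets of $r$ subsystems, with the subsystems listed in all possible orders. After rescaling, these $\binom{2r}{r}r!$ matrices converge in moments, as $N\to\infty$, to free Mar{\v{c}}enko-Pastur elements of parameter $1$.
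\end{theorem*}

\begin{theorem*}
Consider a uniformly random pure state of a system $ABCD$. Suppose that $B$ and $C$ have a fixed dimension $m$, while the dimensions of $A$ and $D$ grow with $N_D/N_A\to c\in(0,\infty)$. Then the rescaled marginals on $AB$ and $AC$ converge jointly in moments. The limiting free cumulant of a word $f$ in these two letters is $c\,m^{-\alt(f)}$, where $\alt(f)$ counts the changes of letter when $f$ is read around a circle.
\end{theorem*}

The proof rests on a single lemma. After normalization, the contribution of a Wick pairing is the probability that some independent uniform indices can be completed to a closed walk. We read the pairing from left to right and stop at the first pair to be completed. Up to that point no index has been constrained, so the effect of this pair is easy to see: either it imposes an unlikely coincidence, or it can be erased without changing the probability (Lemma~\ref{lem:first}). We never count loops, faces or cycles, and we need neither Euler's formula nor the metric of the symmetric group. Besides Wick's formula, we use only the textbook facts of Section~\ref{sec:free}, which serve to recognize the limit.

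Let us compare this with earlier work. The proof in \cite[Section 4]{DLN20} attaches to each pairing a combinatorial map and a second, unfolded map. It expresses the exponent of $N$ through their genera and two further defects, and then determines when these vanish. Dartois, Male and Nechita \cite{DMN23} obtained a more general theorem, with non-Gaussian entries and an operator-valued limit, by means of injective traces and the combinatorics of hypergraphs.

Our method is instead the one of Wigner \cite{Wig55}. Counting walks by their free indices and erasing pairs of neighbors are classical devices, and they were applied to matrices with repeated entries by Schenker and Schulz-Baldes \cite{SS05} and by Bose and Sen \cite{BS08}, among others. The closest work is that of Popa \cite{Pop18}, extended to Wigner matrices by Au \cite{Au21}. Popa proved that entry permutations of one GUE matrix are asymptotically free when, roughly speaking, few entries keep their row or their column. The idea of a criterion of this kind is his, and the three cases of our Lemma~\ref{lem:first} have counterparts in \cite[Lemmas 2.3--2.5]{Pop18}, where crossing pairings are handled by an order of enumeration built around a chosen crossing. What we add is a criterion for Wishart matrices that involves rows alone, the observation that permuted marginals satisfy it, and the use of the first completed pair, which settles each of the three cases in a few lines.

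Section~\ref{sec:reshaped} proves the criterion for arbitrary arrangements of a Gaussian vector. Section~\ref{sec:four} treats the two regimes of the four-partite case. Section~\ref{sec:general} deduces the main theorem, and can be read directly after Section~\ref{sec:reshaped}.

\section{The joint distribution of reshaped Wishart matrices}\label{sec:reshaped}

No tensor product appears in this section. We set up the model, recall what is needed from free probability, write an exact formula for the moments, and find its limit.

\subsection{Random density matrices}

We write $[n]=\{1,\ldots,n\}$. Let $\Omega$ be a set with $dM$ elements, and let $X=(X(\omega))_{\omega\in\Omega}$ have independent standard complex Gaussian entries. Let $\Lambda$ be a finite set, whose elements we call \emph{colors}.

\begin{definition}\label{def:reshaping}
A \emph{reshaping} is a bijection $[d]\times[M]\to\Omega$. To a family $(s_\lambda)_{\lambda\in\Lambda}$ of reshapings we associate the matrices
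$$G_\lambda=\bigl(X(s_\lambda(i,j))\bigr)_{i\in[d],\,j\in[M]},\qquad W_\lambda=G_\lambda G_\lambda^*,\qquad \rho_\lambda=\frac{W_\lambda}{\|X\|^2}.$$
The \emph{row overlap} of the family is
$$\varepsilon=\max_{\lambda\neq\mu}\ \frac1{dM}\,\bigl|\{(i,j)\,:\,s_\lambda(i,j)=s_\mu(i,j')\text{ for some }j'\in[M]\}\bigr|,$$
with $\varepsilon=0$ if there is only one color.
\end{definition}

Thus $\varepsilon$ is the largest proportion of entries that two different colors put in the same row. For a word $f\in\Lambda^p$, we set $W_f=W_{f(1)}\cdots W_{f(p)}$ and $\rho_f=\rho_{f(1)}\cdots\rho_{f(p)}$.

\begin{remark}\label{rem:states}
The pure state $X/\|X\|$ is uniform on the unit sphere and independent of $\|X\|^2$, which is a Gamma variable of parameter $dM$. Hence
$$\bE\Tr W_f=dM(dM+1)\cdots(dM+p-1)\;\bE\Tr\rho_f.$$
When $dM\to\infty$, the families $(d^{-1}W_\lambda)$ and $(M\rho_\lambda)$ therefore have the same limiting moments. It is enough to study the former.
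\end{remark}

\subsection{Free cumulants and pairings}\label{sec:free}

Random $d\times d$ matrices $(Y_\lambda)_{\lambda\in\Lambda}$ \emph{converge in moments} to elements $(x_\lambda)_{\lambda\in\Lambda}$ of a non-commutative probability space $(\mathcal A,\varphi)$ if, for every word $f$,
$$d^{-1}\,\bE\Tr(Y_{f(1)}\cdots Y_{f(p)})\longrightarrow\varphi(x_{f(1)}\cdots x_{f(p)}).$$
Let $\NC(p)$ be the set of non-crossing partitions of $[p]$, and let $\#\alpha$ be the number of blocks of $\alpha$. We write $\alpha\le\ker f$ if $f$ is constant on each block of $\alpha$. We use two standard facts, for which we refer to \cite[Lectures 9, 11 and 12]{NS06}.

First, the free cumulants $\kappa$ are determined by the relations
\begin{equation}\label{eq:cumulants}
\varphi(x_{f(1)}\cdots x_{f(p)})=\sum_{\alpha\in\NC(p)}\ \prod_{\{a_1<\cdots<a_q\}\in\alpha}\kappa(x_{f(a_1)},\ldots,x_{f(a_q)}).
\end{equation}
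The $x_\lambda$ are free if and only if their mixed cumulants vanish, and the Mar{\v{c}}enko-Pastur law $\MP_c$ is the law whose free cumulants all equal $c$. So the $x_\lambda$ are free with law $\MP_c$ exactly when, for every word $f$,
\begin{equation}\label{eq:freeMP}
\varphi(x_{f(1)}\cdots x_{f(p)})=\sum_{\alpha\in\NC(p),\ \alpha\le\ker f}c^{\#\alpha}.
\end{equation}

Second, there is a bijection $\alpha\mapsto\tau_\alpha$ from $\NC(p)$ onto the set of non-crossing pairings of $[2p]$. It replaces each block $\{a_1<\cdots<a_q\}$ by the $q$ pairs
\begin{equation}\label{eq:fatten}
\{2a_1-1,\,2a_q\}\qquad\text{and}\qquad\{2a_l,\,2a_{l+1}-1\},\quad 1\le l<q.
\end{equation}

\subsection{Exact expression for the moments}

Put $d_t=d$ for even $t$ and $d_t=M$ for odd $t$. A \emph{walk} is a sequence $v=(v_0,\ldots,v_{2p})$ with $v_t\in[d_t]$ and $v_{2p}=v_0$. It alternates between row indices and column indices, and its \emph{step} $t\in[2p]$ goes from $v_{t-1}$ to $v_t$. Given a coloring $g:[2p]\to\Lambda$ of the steps, step $t$ reads the position
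$$e_t=\begin{cases}s_{g(t)}(v_{t-1},v_t)&\text{if $t$ is odd,}\\ s_{g(t)}(v_t,v_{t-1})&\text{if $t$ is even.}\end{cases}$$
Since reshapings are injective,
\begin{equation}\label{eq:determines}
e_t\text{ determines both }v_{t-1}\text{ and }v_t.
\end{equation}

Let $\cP_p$ be the set of the $p!$ pairings of $[2p]$ that match odd steps with even steps, and fix $\tau\in\cP_p$. In each pair of $\tau$, we call the earlier step \emph{opening} and the later one \emph{closing}. Let $k(\tau)$ be the number of odd opening steps. A walk is \emph{compatible} if $e_u=e_t$ for all $\{u,t\}\in\tau$.

A \emph{seed} is a choice of $v_0\in[d]$ and of $v_t\in[d_t]$ for each opening step $t$. We define
$$z(g,\tau)=\text{the probability that a uniformly random seed extends to a compatible walk}.$$
For the empty pairing ($p=0$), this gives $z=1$.

\begin{proposition}\label{prop:exact}
For every coloring $g$ and every $\tau\in\cP_p$,
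\begin{equation}\label{eq:ratio}
z(g,\tau)=\frac{\text{number of compatible walks}}{\text{number of seeds}}.
\end{equation}
If $f\in\Lambda^p$ and $g(2a-1)=g(2a)=f(a)$ for all $a\in[p]$, then
\begin{equation}\label{eq:exact}
d^{-p-1}\,\bE\Tr W_f=\sum_{\tau\in\cP_p}\Bigl(\frac Md\Bigr)^{k(\tau)}z(g,\tau).
\end{equation}
\end{proposition}

\begin{proof}
A compatible walk can be recovered from its seed, from left to right. Indeed, at a closing step $t$ with partner $u<t$, the position $e_t=e_u$ is already known, and it gives $v_t$ by \eqref{eq:determines}. This proves \eqref{eq:ratio}.

Expanding the matrix product gives
$$\Tr W_f=\sum_{\text{walks }v}\ \prod_{a=1}^pX(e_{2a-1})\,\overline{X(e_{2a})}.$$
By Wick's formula \cite[Lecture 22]{NS06}, the expectation of the product is the number of $\tau\in\cP_p$ such that $e_u=e_t$ for all $\{u,t\}\in\tau$. So $\bE\Tr W_f$ is the sum over $\tau$ of the number of compatible walks. There are $d^{p+1}(M/d)^{k(\tau)}$ seeds, and \eqref{eq:exact} follows from \eqref{eq:ratio}.
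\end{proof}

\subsection{The limiting joint distribution}

When $\{t,t+1\}$ is a pair of $\tau$, we write $(g',\tau')$ for the result of \emph{erasing} it: we remove these two steps and shift the later ones down by $2$. This preserves the parity of the remaining steps.

\begin{lemma}\label{lem:first}
Let $p\ge1$, let $g$ be any coloring, and let $\tau\in\cP_p$. Let $t+1$ be the first closing step of $\tau$, and let $u\le t$ be its partner.
\begin{enumerate}
\item[(a)] If $u<t$, then $\tau$ has a crossing and $z(g,\tau)\le1/d_t$.
\item[(b)] If $u=t$ and $g(t)=g(t+1)$, then $z(g,\tau)=z(g',\tau')$.
\item[(c)] If $u=t$, $g(t)\neq g(t+1)$ and $t$ is even, then $z(g,\tau)\le\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The steps $1,\ldots,t$ are opening. Hence $v_0,\ldots,v_t$ belong to the seed, and they are independent and uniform.

(a) The partner of $t$ comes after $t+1$, so its pair crosses $\{u,t+1\}$. By \eqref{eq:determines}, the condition $e_{t+1}=e_u$ leaves at most one value for $v_t$ once $v_{u-1}$ and $v_u$ are given. Since $u<t$, the index $v_t$ takes this value with probability $1/d_t$.

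(b) Both steps use the same reshaping, so $e_t=e_{t+1}$ if and only if $v_{t+1}=v_{t-1}$. No other condition involves $v_t$. A compatible walk for $(g,\tau)$ is therefore a compatible walk for $(g',\tau')$ with a detour $v_{t-1}\to v_t\to v_{t-1}$ inserted, where $v_t\in[d_t]$ is arbitrary. Erasing the pair divides both the numerator and the denominator of \eqref{eq:ratio} by $d_t$.

(c) The condition $e_t=e_{t+1}$ reads $s_{g(t)}(v_t,v_{t-1})=s_{g(t+1)}(v_t,v_{t+1})$. As $(v_t,v_{t-1})$ is uniform in $[d]\times[M]$, such a $v_{t+1}$ exists with probability at most $\varepsilon$, by Definition~\ref{def:reshaping}.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\delta=\max(1/d,1/M,\varepsilon)$. For every word $f\in\Lambda^p$,
\begin{equation}\label{eq:bound}
0\ \le\ d^{-p-1}\,\bE\Tr W_f-\sum_{\alpha\in\NC(p),\ \alpha\le\ker f}\Bigl(\frac Md\Bigr)^{\#\alpha}\ \le\ p!\,\max\Bigl(1,\frac Md\Bigr)^p\,\delta.
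\end{equation}
In particular, if $d\to\infty$, $M/d\to c\in(0,\infty)$ and $\varepsilon\to0$, then the matrices $(d^{-1}W_\lambda)_{\lambda\in\Lambda}$ converge in moments to free elements with law $\MP_c$.
\end{theorem}

\begin{proof}
The coloring in \eqref{eq:exact} satisfies $g(2a-1)=g(2a)$ for all $a$. This property survives the erasure of two steps $t,t+1$ of the same color. That is clear for odd $t$, and for even $t$ it holds because $g(t-1)=g(t)=g(t+1)=g(t+2)$. For such a coloring, $g(t)\ne g(t+1)$ forces $t$ to be even, so the three cases of Lemma~\ref{lem:first} are exhaustive.

Call $\tau$ \emph{good} if it is non-crossing and each of its pairs joins two steps of the same color. In case (b), $\tau$ is good if and only if $\tau'$ is. In cases (a) and (c), $\tau$ is not good and $z(g,\tau)\le\delta$. By induction on $p$, starting from the empty pairing,
$$z(g,\tau)=1\quad\text{if $\tau$ is good},\qquad\qquad 0\le z(g,\tau)\le\delta\quad\text{otherwise.}$$

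By \eqref{eq:fatten}, the good pairings are the $\tau_\alpha$ with $\alpha\le\ker f$. Each block of $\alpha$ gives exactly one odd opening step, namely $2a_1-1$, so $k(\tau_\alpha)=\#\alpha$. Inserting this in \eqref{eq:exact} proves \eqref{eq:bound}. The last assertion follows by comparison with \eqref{eq:freeMP}.
\end{proof}

\begin{remark}\label{rem:independent}
The proof of Theorem~\ref{thm:criterion} uses only that the maps $s_\lambda$ are injective, so $\Omega$ may be larger. Maps with disjoint images give independent Wishart matrices and have $\varepsilon=0$. The limit above is thus the same as for independent copies of one $W_\lambda$.
\end{remark}

\section{The four-partite case: two overlapping marginals}\label{sec:four}

Let $X\in\bC^{N_A}\otimes\bC^m\otimes\bC^m\otimes\bC^{N_D}$ be a standard Gaussian tensor, with legs $A,B,C,D$. Let $W_{AB}$ and $W_{AC}$ be the partial traces of $XX^*$ over $CD$ and over $BD$. Index rows by $(i,x)\in[N_A]\times[m]$ and columns by $(j,y)\in[N_D]\times[m]$, so that $d=mN_A$ and $M=mN_D$. The two marginals are then the Wishart matrices of the reshapings
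\begin{equation}\label{eq:ABAC}
s_{AB}\bigl((i,x),(j,y)\bigr)=(i,x,y,j),\qquad s_{AC}\bigl((i,x),(j,y)\bigr)=(i,y,x,j).
\end{equation}

\subsection{The balanced asymptotical regime}

When $m$ grows, the criterion applies directly and gives \cite[Theorem 3.6]{DLN20}.

\begin{theorem}\label{thm:balanced4}
Let $m\to\infty$, and let $N_A,N_D$ depend on $m$ in any way such that $N_D/N_A\to c\in(0,\infty)$. Then $(mN_A)^{-1}(W_{AB},W_{AC})$ converges in moments to a pair of free elements with law $\MP_c$.
\end{theorem}

\begin{proof}
The position $(i,x,y,j)$ lies in row $(i,x)$ for $AB$ and in row $(i,y)$ for $AC$. Hence $\varepsilon=1/m$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{The unbalanced asymptotical regime}

When $m$ is fixed, a pair of neighboring steps with different colors is no longer negligible, but its weight can be computed exactly. For a word $f\in\{AB,AC\}^p$, let $\alt(f)$ be the number of $a\in[p]$ with $f(a)\ne f(a+1)$, the indices being taken modulo $p$.

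\begin{theorem}\label{thm:unbalanced}
Fix $m\geq1$, and let $N_A\to\infty$ with $N_D/N_A\to c\in(0,\infty)$. Then $(mN_A)^{-1}(W_{AB},W_{AC})$ converges in moments to a pair $(x_{AB},x_{AC})$ whose free cumulants are
$$\kappa(x_{f(1)},\ldots,x_{f(p)})=c\,m^{-\alt(f)}.$$
\end{theorem}

\begin{proof}
Let $g$ be any coloring, and suppose that $\{t,t+1\}\in\tau$ with $g(t)\ne g(t+1)$. By \eqref{eq:ABAC}, for either parity of $t$, we have $e_t=e_{t+1}$ if and only if $v_{t+1}=v_{t-1}$ and the $[m]$-component of $v_t$ equals that of $v_{t-1}$. This is the situation of Lemma~\ref{lem:first}(b), except that the detour has $d_t/m$ choices instead of $d_t$. Therefore
\begin{equation}\label{eq:mixed}
z(g,\tau)=m^{-1}z(g',\tau').
\end{equation}

Now erase the pair of the first closing step for as long as it is a pair of neighbors, using Lemma~\ref{lem:first}(b) or \eqref{eq:mixed}. Erasures neither create nor destroy crossings. If $\tau$ has a crossing, we end in case (a) of the lemma, and $z(g,\tau)\le\max(1/d,1/M)\to0$. Otherwise all pairs get erased, and $z(g,\tau)=m^{-b}$, where $b$ is the number of pairs of $\tau$ that join different colors.

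For the coloring of \eqref{eq:exact} and $\tau=\tau_\alpha$, formula \eqref{eq:fatten} shows that a block $V$ of $\alpha$ gives $\alt(f|_V)$ such pairs, where $f|_V$ is the subword indexed by $V$. Since $k(\tau_\alpha)=\#\alpha$, we obtain
$$d^{-p-1}\,\bE\Tr W_f\longrightarrow\sum_{\alpha\in\NC(p)}\ \prod_{V\in\alpha}c\,m^{-\alt(f|_V)}.$$
Comparison with \eqref{eq:cumulants} identifies the cumulants.
\end{proof}

For example, both pairings in $\cP_2$ are non-crossing, so the proof gives the exact value
$$\bE\Tr(W_{AB}W_{AC})=dM^2+d^2Mm^{-2}=N_Am^3N_D^2+N_A^2mN_D.$$

\section{The general multipartite case}\label{sec:general}

Let $n=2r$, and let $X\in(\bC^N)^{\otimes n}$ be a standard Gaussian tensor. For a subset $I\subset[n]$ of size $r$ and a permutation $\pi\in\cS_r$, the \emph{permuted marginal} is
$$W_{I,\pi}=P_\pi\,\bigl([\mathrm{id}_I\otimes\Tr_{[n]\setminus I}](XX^*)\bigr)\,P_\pi^{-1},$$
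where $P_\pi(y_1\otimes\cdots\otimes y_r)=y_{\pi^{-1}(1)}\otimes\cdots\otimes y_{\pi^{-1}(r)}$. Let $\Lambda$ be the set of all $\binom nr r!$ pairs $(I,\pi)$. We can now prove \cite[Theorem 4.13]{DLN20}, together with an error bound.

\begin{theorem}\label{thm:main}
As $N\to\infty$, the matrices $(N^{-n/2}W_{I,\pi})_{(I,\pi)\in\Lambda}$ converge in moments to free elements with law $\MP_1$. More precisely, for all $N,p\ge1$ and every word $f\in\Lambda^p$,
\begin{equation}\label{eq:main}
0\ \le\ N^{-n(p+1)/2}\,\bE\Tr W_f-\bigl|\{\alpha\in\NC(p)\,:\,\alpha\le\ker f\}\bigr|\ \le\ \frac{p!}{N}.
\end{equation}
The rescaled marginals $N^{n/2}\rho_{I,\pi}$ of the uniformly random pure state $X/\|X\|$ have the same limit.
\end{theorem}

\begin{proof}
Take $\Omega=[N]^n$, and index both rows and columns by $[N]^r$, so that $d=M=N^r$. For $I=\{i_1<\cdots<i_r\}$, put $h_l=i_{\pi^{-1}(l)}$. By the definition of the partial trace, $W_{I,\pi}$ is the Wishart matrix of the reshaping that places $\omega\in\Omega$ in row $(\omega_{h_1},\ldots,\omega_{h_r})$ and in the column formed by its remaining coordinates.

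The tuple $h=(h_1,\ldots,h_r)$ determines $(I,\pi)$. So two different colors have tuples $h,h'$ with $h_l\ne h'_l$ for some $l$. If they place $\omega$ in the same row, then $\omega_{h_l}=\omega_{h'_l}$, and this holds for a proportion $1/N$ of all $\omega$. Hence $\varepsilon\le1/N$, and we conclude by Theorem~\ref{thm:criterion} and Remark~\ref{rem:states}.
\end{proof}

\begin{remark}
In \cite{DLN20}, the limit is written as the number of planar bicolored maps with one black vertex and $p$ labeled edges such that $f$ is constant around each white vertex. This is the number appearing in \eqref{eq:main}. Indeed, grouping the edges by their white endpoint is the standard bijection between planar maps with one black vertex and $\NC(p)$; see \cite{Bia97} for its formulation in terms of permutations.
\end{remark}

\begin{remark}
The legs need not have equal dimensions. Let them have dimensions $N_1,\ldots,N_n$, and take any family of distinct tuples $h$ of distinct legs for which $(N_{h_1},\ldots,N_{h_r})$ does not depend on $h$. The same proof gives $\varepsilon\le1/\min_iN_i$. The corresponding matrices $d^{-1}W_h$ therefore converge to free $\MP_c$ elements whenever $\min_iN_i\to\infty$ and $M/d\to c\in(0,\infty)$.
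\end{remark}

\begin{thebibliography}{DMN23}

\bibitem[Au21]{Au21}
Benson Au.
\newblock Semicircular families of general covariance from Wigner matrices with permuted entries.
\newblock arXiv:2106.10611, 2021.

\bibitem[Bia97]{Bia97}
Philippe Biane.
\newblock Some properties of crossings and partitions.
\newblock {\em Discrete Mathematics}, 175:41--53, 1997.

\bibitem[BS08]{BS08}
Arup Bose and Arnab Sen.
\newblock Another look at the moment method for large dimensional random matrices.
\newblock {\em Electronic Journal of Probability}, 13:588--628, 2008.

\bibitem[DLN20]{DLN20}
St\'ephane Dartois, Luca Lionni, and Ion Nechita.
\newblock On the joint distribution of the marginals of multipartite random quantum states.
\newblock {\em Random Matrices: Theory and Applications}, 9, 2020.
\newblock arXiv:1808.08554. Statement numbers refer to the arXiv text.

\bibitem[DMN23]{DMN23}
St\'ephane Dartois, Camille Male, and Ion Nechita.
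\newblock The $\mathfrak S_k$-circular limit of random tensor flattenings.
\newblock arXiv:2307.11439, 2023.

\bibitem[MP67]{MP67}
Vladimir~A. Mar{\v{c}}enko and Leonid~A. Pastur.
\newblock Distribution of eigenvalues for some sets of random matrices.
\newblock {\em Mathematics of the USSR-Sbornik}, 1(4):457--483, 1967.

\bibitem[Nec07]{Nec07}
Ion Nechita.
\newblock Asymptotics of random density matrices.
\newblock {\em Annales Henri Poincar\'e}, 8(8):1521--1538, 2007.

\bibitem[NS06]{NS06}
Alexandru Nica and Roland Speicher.
\newblock {\em Lectures on the Combinatorics of Free Probability}.
\newblock Cambridge University Press, 2006.

\bibitem[Pop18]{Pop18}
Mihai Popa.
\newblock Asymptotic free independence and entry permutations for Gaussian random matrices.
\newblock arXiv:1812.01692, 2018.

\bibitem[SS05]{SS05}
Jeffrey~H. Schenker and Hermann Schulz-Baldes.
\newblock Semicircle law and freeness for random matrices with symmetries or correlations.
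\newblock arXiv:math-ph/0505003, 2005.

\bibitem[Wig55]{Wig55}
Eugene~P. Wigner.
\newblock Characteristic vectors of bordered matrices with infinite dimensions.
\newblock {\em Annals of Mathematics}, 62:548--564, 1955.

\bibitem[Wis28]{Wis28}
John Wishart.
\newblock The generalised product moment distribution in samples from a normal multivariate population.
\newblock {\em Biometrika}, 20A:32--52, 1928.

\bibitem[{\.Z}S01]{ZS01}
Karol {\.Z}yczkowski and Hans-J\"urgen Sommers.
\newblock Induced measures in the space of mixed quantum states.
\newblock {\em Journal of Physics A}, 34(35):7111, 2001.

\end{thebibliography}

\end{document}
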